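\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\by}{{\bf y}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GI}{\Gamma_{\mathcal I}}
\newcommand{\GE}{\Gamma_{\mathcal E}}
\newcommand{\GIT}{\Gamma_{\mathcal I,T}}

\newtheorem{theorem}{Theorem}[section]
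\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Quantitative homogenization of a non-periodic model for plant tissue biomechanics with unbounded stretching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a model for plant tissue biomechanics, due to Ptashnyk, which couples linear elasticity with reaction-diffusion equations and an ordinary differential equation for stretched cross-links, in cell walls reinforced by rotated planes of microfibrils. Well-posedness, and convergence to a macroscopic model without a rate, are known when the stretching rate is a bounded function of the strain. We extend both results to rates that grow linearly with the strain, and we prove error estimates for the displacement, the strain, the densities and the gradients of the diffusing densities. In Lipschitz domains, with no regularity assumption on the macroscopic solution, the error is bounded by a power of the microscopic scale $\ve$ and of the $L^1$-modulus of continuity of the initial density of stretched cross-links. For smooth data the error is of order $\ve^{1/2}$, and this exponent is optimal. The proofs use a volume-preserving map that describes the non-periodic microstructure exactly, and a stability estimate in which the breakage of cross-links is measured in $L^1$.
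\end{abstract}

\section{Introduction}
The stiffness of a plant cell wall depends on its cellulose microfibrils and on the calcium-pectin cross-links in the surrounding matrix, and the cross-links in turn respond to deformation. Ptashnyk and Seguin~\cite{PS} analysed this feedback for periodically arranged microfibrils. In their models either all species diffuse, or the reactions depend only on a spatial average of the stress. Recently Ptashnyk~\cite{P26} treated stretched cross-links that do not diffuse and respond to the pointwise strain, together with a non-periodic microstructure of rotated planes of microfibrils. She proved well-posedness \cite[Theorem~3.5]{P26} and convergence to a macroscopic model \cite[Theorems~4.7 and~4.8]{P26}. The convergence is obtained by compactness, so it comes without a rate. Moreover, the analysis depends on the boundedness of the stretching rate $Q_b$ as a function of the strain.

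In this work we improve these theorems in two ways. First, we allow $Q_b$ to grow linearly, under a growth condition on the derivatives of the other nonlinearities which the kinetics proposed in~\cite{P26} satisfy. Both the microscopic and the macroscopic model remain globally well posed (Theorem~\ref{th:wp}). Second, we prove error and corrector estimates for the fully coupled system. Theorem~\ref{th:rate} bounds the error by $C\varrho(\ve)^\kappa$ with $\kappa>0$, where $\varrho(\ve)\to0$ for all admissible data and $\varrho(\ve)\le C\ve$ if the initial density of stretched cross-links has bounded variation. It assumes nothing about the macroscopic solution. Theorem~\ref{th:sharp} gives $\kappa=1/2$ for regular macroscopic solutions, in particular for smooth data, and shows that this exponent cannot be increased. To our knowledge no rate was known for this model, even for bounded $Q_b$ and periodic microfibrils.

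There are two main difficulties. If $Q_b$ is unbounded, the density of stretched cross-links is only as integrable as the strain, so the energy estimate places the breakage term in $L^1$. The equations of elasticity, however, require control of the diffusing cross-links in $L^\infty$. We bridge this gap by observing that breakage acts on the diffusing cross-links only through two successive parabolic equations. In three dimensions the resulting exponents are critical, and the higher integrability of the strain provides the margin needed. The second difficulty is geometric. In~\cite{Briane,P13,P26} the microstructure is replaced by one that is periodic in cubes of side $\ve^r$, $r<1$. The bound $\ve^{3r/2-1}$ obtained in~\cite{P26} for this step is already larger than $\ve^{1/2}$. We avoid the replacement by using a rotation angle that is constant across each plane of microfibrils and varies only between the planes.

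The effective coefficients for rotated planes of fibres go back to Briane~\cite{Briane}; see \cite{P13,P15} for the two-scale approach. Error estimates are known for linear periodic and locally periodic problems, e.g.~\cite{Griso,JKO,MvN,Pastukhova,Shen}, and for semilinear reaction-diffusion systems with regular limits, e.g.~\cite{FMP}. From this theory we take flux correctors, smoothing and boundary cut-offs. Passing to a fixed reference cell is familiar from evolving microstructures~\cite{Peter}, and parabolic error estimates are derived from resolvent estimates in~\cite{MS}. Higher integrability of the strain was used for coupled diffusion and elasticity in~\cite{Garcke}, and $L^1$ methods for reaction-diffusion systems are surveyed in~\cite{Pierre}. The use of the $L^\infty$-norm of the cross-link density in the contraction argument, and of the dissipation in the ordinary differential equation, comes from~\cite{PS,P26}.

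Section~\ref{sec:model} states the two models and Section~\ref{sec:wp} proves their well-posedness. The error estimates are derived in Section~\ref{sec:err} and discussed in Section~\ref{sec:concl}. The Appendix verifies the regularity of the macroscopic solution for smooth data.

\section{Microscopic and macroscopic models for plant tissue biomechanics}\label{sec:model}
The tissue occupies a bounded Lipschitz domain $\Omega\subset\R^3$. The cell walls form an open set $\Omega_W\subset\Omega$ with Lipschitz boundary and characteristic function $\chi_W$, and $\Omega_{ML}=\Omega\setminus\overline\Omega_W$ is the middle lamella. The boundary $\partial\Omega$ is divided into the cell membranes $\GI$ and the external part $\GE$. A subscript $T$ on a set denotes its product with $(0,T)$, and $\langle\cdot,\cdot\rangle_G$ is the integral of the product over $G$.

Let $R(\alpha)$ be the rotation by the angle $\alpha$ about the $x_3$-axis and let $\gamma\in C^{1,1}_{\rm loc}(\R)$. Put $Y=(-\frac12,\frac12)^3$ and $Y_0=\{y\in\overline Y: y_2^2+y_3^2<a^2\}$, where $0<a<\frac12$. For $0<\ve\le1$ the cubes $\ve R(\gamma(\ve\xi_3))(\overline Y+\xi)$, $\xi\in\mathbb Z^3$, tile $\R^3$. Let $\Xi^\ve$ index a family of cubes contained in $\Omega_W$ which includes all those at distance at least $\ve$ from $\partial\Omega_W$; in~\cite{P26} the largest such family is used. The microfibrils and their complement are
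$$
\Omega_f^\ve=\bigcup_{\xi\in\Xi^\ve}\ve R(\gamma(\ve\xi_3))(Y_0+\xi),\qquad \Omega_M^\ve=\Omega\setminus\overline{\Omega_f^\ve},
$$
and $\chi_M^\ve$ is the characteristic function of $\Omega^\ve_M$. The tensor $\bbE^\ve(x,b)$ equals $\bbE_F$ in $\Omega_f^\ve$, $\bbE_{M_w}(b)$ in $\Omega_M^\ve\cap\Omega_W$, and $\bbE_{M_l}(b)$ in $\Omega_{ML}$.

The vector $\bv=(v_\alpha)_{\alpha=E,e,d,c,b}=(p_E,p_e,p_d,c,b)$ collects the densities of the enzyme, methylesterified and demethylesterified pectin, calcium, and newly formed cross-links. The density of stretched cross-links is $b_s$ and the displacement is $\bu$. For a strain $\bA$ set
\begin{gather*}
R_b=r_b(b)Q_b(b,\bA),\qquad R_s=r_s(b_s)Q_s(b,\bA),\qquad R_e=R_e(p_e,p_E),\qquad R_d=R_d(p_d,c),\\
\bF(\bv,b_s,\bA)=\big(0,\,-R_e,\;R_e+2R_s-2R_d,\;R_s-R_d,\;R_d-R_b-d_bb\big),\\
\bJ(\bv,\bu)=\big(J_E(p_e,p_d,b),\,J_e(p_e,p_d,b),\,0,\,J_c(\bu),\,0\big).
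\end{gather*}
Let $\be(\bu)$ be the symmetric gradient, and let $\cW$ consist of those $\bu\in H^1(\Omega)^3$ for which $\bu$ and $\nabla\bu-\nabla\bu^T$ have mean zero. The turgor pressure $P$ and the traction ${\bf f}$ define the load $\mathcal L(\psi)=\langle{\bf f},\psi\rangle_{\GE}-\langle P\nu,\psi\rangle_{\GI}$. The microscopic model of~\cite{P26} is
\begin{equation}\label{micro}
\begin{aligned}
&\langle\bbE^\ve(x,b^\ve)\be(\bu^\ve),\be(\psi)\rangle_\Omega=\mathcal L(\psi)&&\text{for }\psi\in\cW,\\
&\partial_tv^\ve_\alpha-{\rm div}(D_\alpha\nabla v_\alpha^\ve)=F_\alpha(\bv^\ve,b_s^\ve,\be(\bu^\ve))&&\text{in }\Omega^\ve_{M,T},\\
&\partial_tb_s^\ve=R_b(b^\ve,\be(\bu^\ve))-R_s(b^\ve,b_s^\ve,\be(\bu^\ve))-d_sb_s^\ve&&\text{in }\Omega^\ve_{M,T},\\
&D_\alpha\nabla v_\alpha^\ve\cdot\nu=J_\alpha(\bv^\ve,\bu^\ve)-\gamma_\alpha v^\ve_\alpha&&\text{on }\GIT,
\end{aligned}
\end{equation}
with $\gamma_b=0$, zero flux on $\partial\Omega_M^\ve\setminus\GI$, and initial values $\bv_0$ and $b_{s,0}$.

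To describe the microstructure, fix a smooth function $h$ with $h(s+1)=h(s)+1$ and $h=0$ on $[-a,a]$. Let $\bbT=\R^2/\mathbb Z^2$, $B=\{|z|<a\}\subset\bbT$, $\bbT^*=\bbT\setminus\overline B$, and
$$
\Psi^\ve(x)=R\big(\gamma(\ve h(x_3/\ve))\big)^{-1}x,\qquad z^\ve(x)=\ve^{-1}\big(\Psi_2^\ve(x),x_3\big)\in\bbT.
$$
The map $\Psi^\ve$ rotates each horizontal plane, so it preserves volume. It is bi-Lipschitz on bounded sets, uniformly in $\ve$. If $|x_3-\ve j|\le a\ve$ for some $j\in\mathbb Z$, the angle is exactly $\gamma(\ve j)$. For all other $x_3$ we have $x\notin\Omega^\ve_f$ and $z^\ve(x)\notin B$. Hence
\begin{equation}\label{exact}
\chi_M^\ve(x)=\chi_{\bbT^*}(z^\ve(x))\ \text{ a.e. in }\Omega_W\setminus\Lambda_{3\ve},\qquad \Lambda_\delta:=\{x\in\Omega_W:{\rm dist}(x,\partial\Omega_W)<\delta\}.
\end{equation}
Put $n=(-\sin\gamma,\cos\gamma,0)$ and $w=\gamma'\,(x_1\cos\gamma+x_2\sin\gamma)$, with $\gamma$ and $\gamma'$ evaluated at $x_3$. Since $\ve h(x_3/\ve)=x_3+O(\ve)$, for a Lipschitz function $\phi$ on $\bbT$ we obtain
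\begin{equation}\label{chain}
\ve\nabla\big(\phi(z^\ve)\big)=(\sD\phi)(z^\ve)+O(\ve\|\nabla_z\phi\|_\infty),\qquad \sD:=n\,\partial_{z_1}+e_3\big(\partial_{z_2}-w\,h'(z_2)\partial_{z_1}\big).
\end{equation}
The three components of $\sD$ commute and are skew-symmetric in $L^2(\bbT)$.

For $x\in\Omega_W$ let $\mathbb B=\bbE_F\chi_B+\bbE_{M_w}(b)\chi_{\bbT^*}$. For a symmetric matrix $\bA$ and $\xi\in\R^3$, the correctors $\omega\bA\in H^1(\bbT)^3$ and $\bN\cdot\xi\in H^1(\bbT^*)$ have mean zero and satisfy
\begin{equation}\label{cell}
\begin{aligned}
&\langle\mathbb B\,\bbW\bA,\sD\phi\rangle_{\bbT}=0\ \text{ for }\phi\in H^1(\bbT)^3,&&\quad\bbW\bA:=\bA+{\rm sym}\,\sD(\omega\bA),\\
&\langle\bbM\xi,\sD\phi\rangle_{\bbT^*}=0\ \text{ for }\phi\in H^1(\bbT^*),&&\quad\bbM\xi:=\xi+\sD(\bN\cdot\xi).
\end{aligned}
\end{equation}
We extend $\bN$ into $B$ by a fixed linear extension operator that preserves Sobolev regularity. In $\Omega_W$ set $\bbE^{\rm hom}=\int_\bbT\mathbb B\bbW\,dz$, $\cD=\int_{\bbT^*}\bbM\,dz$ and $\theta=|\bbT^*|$. In $\Omega_{ML}$ set $\bbE^{\rm hom}=\bbE_{M_l}(b)$ and $\theta=1$, and let $\bbW$, $\bbM$, $\cD$ be identities. Writing $\langle\cdot\rangle_*$ for the mean over $\bbT^*$, the macroscopic model is
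\begin{equation}\label{macro}
\begin{aligned}
&\langle\bbE^{\rm hom}(x,b)\be(\bu),\be(\psi)\rangle_\Omega=\mathcal L(\psi)&&\text{for }\psi\in\cW,\\
&\theta\partial_tv_\alpha-{\rm div}(D_\alpha\cD\nabla v_\alpha)=\theta\big\langle F_\alpha(\bv,b_s,\bbW\be(\bu))\big\rangle_*&&\text{in }\Omega_T,\\
&\partial_tb_s=R_b(b,\bbW\be(\bu))-R_s(b,b_s,\bbW\be(\bu))-d_sb_s&&\text{in }\Omega_T\times\bbT,\\
&D_\alpha\cD\nabla v_\alpha\cdot\nu=J_\alpha(\bv,\bu)-\gamma_\alpha v_\alpha&&\text{on }\GIT,
\end{aligned}
\end{equation}
with zero flux on $\GE$ and the same initial values. The values of $b_s$ for $z\in B$ do not enter the other equations.

This is the macroscopic model of~\cite{P26}. Indeed, the area-preserving substitution $\hat y=(z_1+wh(z_2),z_2)$ turns $\sD$ into $n\partial_{\hat y_1}+e_3\partial_{\hat y_2}$. It turns the period lattice into the one spanned by $(1,0)$ and $(w,1)$, and the discs into discs of radius $a$ centred on that lattice. These are the cell problems used there. In the variable $z$ the cell geometry does not depend on $x$.

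\section{Well-posedness results for models \eqref{micro} and \eqref{macro}}\label{sec:wp}
We make the following assumptions, in which $\beta>0$ is a constant.
\begin{assumption}\label{ass}
\begin{enumerate}
\item $D_\alpha>0$ and $\gamma_\alpha,d_b,d_s\ge0$.
\item $R_e,R_d:\R_+^2\to\R_+$ are locally Lipschitz, $R_e(0,\eta)=R_d(0,\eta)=R_d(\xi,0)=0$, and $R_d(\xi,\eta)\le\beta(1+\xi)$.
\item $J_e,J_E:\R_+^3\to\R_+$ are locally Lipschitz, $J_e\le\beta$ and $J_E(\xi,\eta,\zeta)\le\beta(1+\xi)$. The function $J_c:\R^3\to\R_+$ is Lipschitz.
\item For $l=b,s$, the function $r_l$ is Lipschitz and non-decreasing on $\R_+$ with $r_l(0)=0$. Further, $0\le Q_l(\xi,\bA)\le\beta(1+|\bA|)$ and
$$|Q_l(\xi,\bA)-Q_l(\bar\xi,\bar\bA)|\le\beta(1+\xi)|\bA-\bar\bA|+\beta(1+|\bar\bA|)|\xi-\bar\xi|\quad\text{for }\xi,\bar\xi\ge0.$$
\item $\bbE_F$, $\bbE_{M_w}(\xi)$, $\bbE_{M_l}(\xi)$ have major and minor symmetries, are locally Lipschitz in $\xi\ge0$, and are bounded below by $\omega_E>0$ on symmetric matrices.
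\item $\bv_0\in(H^1\cap L^\infty)(\Omega)^5$ and $b_{s,0}\in L^\infty(\Omega)$ are non-negative, and $P,{\bf f}\in L^\infty(0,T;L^2(\partial\Omega))$.
\item Either {\rm(a)} $Q_b$ is bounded, or {\rm(b)} $|\nabla R_d(\xi,\eta)|\le\beta(1+\xi+\eta)$ and $J_e,J_E$ are Lipschitz on $[0,M]\times\R_+\times[0,M]$ for every $M$.
\item For $j=4/3$ and $j=2$, every $\phi\in W^{1,j}(\Omega^\ve_M)$ has an extension $\tilde\phi\in W^{1,j}(\Omega)$ with $\|\tilde\phi\|_{L^j}\le\beta\|\phi\|_{L^j}$ and $\|\nabla\tilde\phi\|_{L^j}\le\beta\|\nabla\phi\|_{L^j}$.
\end{enumerate}
\end{assumption}

\begin{remark}
Case {\rm(a)} contains the assumptions of~\cite{P26}. We do not need the conditions $d_s,\gamma_e,\gamma_E>0$ and $b_0\in W^{1,4}$ imposed there, nor H\"older continuity of the loads in time, nor a growth bound on the elasticity tensors. Case {\rm(b)} covers $R_d=k_1p_dc/(k_2+c)$ and the fluxes proposed in~\cite{P26}, now with, for instance, $Q_b=({\rm tr}\,\bA)^+$. Item~8 is the extension property \cite[Lemma~3.3]{P26}. It follows by reflection if the microfibrils stay at a distance of order $\ve$ from $\partial\Omega$. We list it as an assumption because its constant can degenerate when the end of a microfibril comes much closer to $\partial\Omega$.
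\end{remark}

Assumption~\ref{ass} is in force from now on, and constants $C$ do not depend on $\ve$. The cell problems depend on $(x,b)$ only through the parameter $\mu=(\gamma(x_3),w(x),\bbE_{M_w}(b))$. For bounded $b$ it stays in a compact convex set on which the tensor is coercive. We call a function of $(\mu,z)$ \emph{regular} if it is $C^1$ in $(\mu,z)$ up to $\partial B$ from either side.

\begin{lemma}\label{lem:cell}
The functions $\omega,\bN,\bbW,\bbM$ are regular, $\cD$ is symmetric and uniformly positive definite, and
\begin{equation}\label{coerc}
\bbE^{\rm hom}\bA\cdot\bA\ge\omega_E\int_\bbT|\bbW\bA|^2dz\ge\omega_E|\bA|^2.
\end{equation}
Let $\Sigma$ be a row of $(\mathbb B\bbW-\bbE^{\rm hom})\bA$, or the vector $(\chi_{\bbT^*}\bbM-\cD)\xi$. Then $\Sigma_j=\sum_i\sD_i\Theta_{ij}$ for some continuous regular functions $\Theta_{ij}=-\Theta_{ji}$.
\end{lemma}
\begin{proof}
The problems \eqref{cell} are coercive, by the Korn and Poincar\'e inequalities in the variable $\hat y$. They are transmission or Neumann problems with smooth coefficients on either side of a fixed circle. By elliptic regularity \cite[Theorems~4.18 and~4.20]{McLean}, each operator is an isomorphism from the piecewise $H^4$ functions in $H^1$ with mean zero onto the pairs of a piecewise $H^2$ source and an $H^{5/2}(\partial B)$ flux with total integral zero. These spaces do not depend on $\mu$. The operators depend smoothly on $\mu$, hence so do their inverses. Regularity follows from $H^4\subset C^2$.

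Testing \eqref{cell} with the correctors gives $\bbE^{\rm hom}\bA\cdot\bA'=\langle\mathbb B\bbW\bA,\bbW\bA'\rangle_\bbT$ and $\cD\xi\cdot\xi'=\langle\bbM\xi,\bbM\xi'\rangle_{\bbT^*}$. Since $\bbW\bA$ has mean $\bA$, we get \eqref{coerc}. If $\bbM\xi=0$ on $\bbT^*$, then $\bN\cdot\xi$ is affine in $\hat y$ on the connected perforated plane. Being periodic, it is constant, so $\xi=0$. Uniformity follows by compactness.

Finally, $\Sigma$ has mean zero and $\sD\cdot\Sigma=0$. Solve $\sD\cdot\sD\psi_j=\Sigma_j$ on $\bbT$. As above, $\psi_j$ is piecewise $H^4$ and smooth in $\mu$, and it also belongs to $H^2(\bbT)$. The function $\sD\cdot\psi$ solves the homogeneous equation, so it is constant. Thus $\Theta_{ij}=\sD_i\psi_j-\sD_j\psi_i$ has the stated properties.
\end{proof}

We treat the two models together. For \eqref{micro} let $X=Z=\Omega_M^\ve$ and $\bA=\be(\bu^\ve)$, read $\theta,\cD,\langle\cdot\rangle_*$ as identities, and drop the superscript $\ve$. For \eqref{macro} let $X=\Omega$, $Z=\Omega\times\bbT^*$ and $\bA=\bbW\be(\bu)$. We write $\|\cdot\|_p$ for the norm of $L^p(X)$ or $L^p(Z)$, abbreviate $L^\infty(0,T;L^p)$ to $L^\infty L^p$, and put
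$$\|f\|_{\lambda,\mathcal X}=\int_0^Te^{-\lambda t}\|f(t)\|_{\mathcal X}\,dt,\qquad\lambda\ge1.$$
Assumption~\ref{ass}.8 gives
\begin{equation}\label{sob}
\|\phi\|_6\le C\|\phi\|_{H^1(X)},\quad\|\phi\|^2_{L^2(\partial\Omega)}\le C\|\phi\|_2\|\phi\|_{H^1(X)},\quad\|\phi\|_{L^{4/3}(\partial\Omega)}\le C\|\phi\|_{W^{1,4/3}(X)}.
\end{equation}

We use Meyers' estimate in the following form; see \cite[Sections~5 and~6]{HJKR}. For a bounded, symmetric, coercive, measurable tensor $\bbE$, the operator $\bu\mapsto\langle\bbE\be(\bu),\be(\cdot)\rangle_\Omega+\langle\bu,\cdot\rangle_\Omega$ is an isomorphism from $W^{1,m}(\Omega)^3$ onto the dual of $W^{1,m'}(\Omega)^3$ for all $m$ near $2$. The range of $m$ and the norm of the inverse depend only on $\Omega$ and the two bounds on $\bbE$. The same holds for scalar operators. For $2\le m\le3$ this dual space contains $L^2(\Omega)$ and $L^2(\partial\Omega)$, and the projection onto $\cW$ along the rigid motions is bounded in $W^{1,m'}$.

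Together with Korn's inequality and Lemma~\ref{lem:cell}, this gives three estimates for the equations of elasticity at a fixed time:
\begin{align}
\|\bu\|_{H^1(\Omega)}+\|\bA\|_2&\le C&&\text{for all bounded }b\ge0,\label{E1}\\
\|\bu\|_{W^{1,m}(\Omega)}+\|\bA\|_m&\le C_M&&\text{if }0\le b\le M,\text{ with }m=m(M)\in(2,3],\label{E2}\\
\|\bu-\bar\bu\|_{H^1(\Omega)}+\|\bA-\bar\bA\|_2&\le C_M\|b-\bar b\|_\infty&&\text{if }0\le b,\bar b\le M.\label{E3}
\end{align}
The constant in \eqref{E1} is independent of $b$. In \eqref{E3}, $\bar\bu$ and $\bar\bA$ correspond to $\bar b$.

For square integrable data let $V=\cS_\alpha(v_0,f,g)$ be the weak solution of
$$
\theta\partial_tV-{\rm div}(D_\alpha\cD\nabla V)=\theta f\ \text{ in }X_T,\qquad D_\alpha\cD\nabla V\cdot\nu+\gamma_\alpha V=g\ \text{ on }\GIT,\qquad V(0)=v_0,
$$
with zero flux elsewhere. We usually omit $\alpha$, and $\cS$ acts on vectors componentwise.

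\begin{lemma}\label{lem:lin}
The operator $\cS$ extends by continuity to $f\in L^1(X_T)$ and $g\in L^1(\GIT)$, with values in $C([0,T];L^1(X))\cap L^1(0,T;W^{1,4/3}(X))$. Let $1\le p<3$, and let $1\le p_1\le p_2\le\infty$ satisfy $1/p_1-1/p_2<2/3$. Then, for some $\varsigma>0$ and all $\lambda\ge1$,
\begin{align}
\|\cS(0,f,g)\|_{\lambda,W^{1,4/3}\cap L^p}&\le C\lambda^{-\varsigma}\big(\|f\|_{\lambda,L^1}+\|g\|_{\lambda,L^1(\GI)}\big),\label{S1}\\
\|\cS(0,f,0)\|_{\lambda,L^{p_2}}&\le C\lambda^{-\varsigma}\|f\|_{\lambda,L^{p_1}},\label{S2}\\
\|\cS(v_0,f,g)\|_{L^\infty L^{p_2}}&\le C\big(\|v_0\|_\infty+\|f\|_{L^\infty L^{p_1}}+\|g\|_{L^\infty L^4(\GI)}\big).\label{S3}
\end{align}
If $V=\cS(v_0,f,g)$ with $v_0,g\ge0$ and $f\ge0$ a.e.\ on $\{V\le0\}$, then $V\ge0$.
\end{lemma}
\begin{proof}
The associated semigroup $S(t)$ on $L^2(X,\theta dx)$ is symmetric, preserves positivity and contracts every $L^p$. By the Sobolev inequality in \eqref{sob} and \cite[Section~2.4]{Davies},
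\begin{equation}\label{ultra}
\|S(t)\|_{L^{p_1}\to L^{p_2}}\le Ct^{-\frac32(\frac1{p_1}-\frac1{p_2})}\qquad\text{for }0<t\le 2T\text{ and all }p_1\le p_2.
\end{equation}
Regard a pair $\ell=(f,g)\in L^2(X)\times L^2(\GI)$ as a functional on $H^1(X)$, and put $|\ell|=\|f\|_1+\|g\|_{L^1(\GI)}$. Define $y(t)=S(t)\ell$ by $\langle\theta y(t),\phi\rangle_X=\ell(S(t)\phi)$. Taking bounded $\phi$ gives $\|y(t)\|_1\le C|\ell|$. Then \eqref{ultra} gives $\|y(t)\|_p\le Ct^{-\frac32(1-\frac1p)}|\ell|$.

To estimate $\nabla y$ we may assume $f,g\ge0$, so that $y\ge0$. Testing with $(y+\eta)^{1/3}$, where $\eta>0$, yields
$$\int_\delta^{2\delta}\|(y+\eta)^{-1/3}\nabla y\|_2^2\,dt\le C\|y(\delta)+\eta\|_{4/3}^{4/3}.$$
By H\"older's inequality, $\|\nabla y\|_{4/3}\le\|y+\eta\|_{4/3}^{1/3}\|(y+\eta)^{-1/3}\nabla y\|_2$. Letting $\eta\to0$ we find $\int_\delta^{2\delta}\|\nabla y\|_{4/3}\,dt\le C\delta^{1/2}\|y(\delta)\|_{4/3}\le C\delta^{1/8}|\ell|$. Summation over dyadic intervals gives
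\begin{equation}\label{grad}
\int_0^\delta\|S(t)\ell\|_{W^{1,4/3}}\,dt\le C\delta^{1/8}|\ell|\qquad\text{for }\delta\le T,
\end{equation}
and hence $\|S(\cdot)\ell\|_{\lambda,W^{1,4/3}}\le C\lambda^{-1/8}|\ell|$.

Duhamel's formula and Fubini's theorem now give the extension, \eqref{S1}, \eqref{S2}, and \eqref{S3} for $g=0$. For the boundary term in \eqref{S3}, we use \eqref{sob} and \eqref{grad}:
$$|\langle\theta\,\cS(0,0,g)(t),\phi\rangle_X|\le\int_0^t\|g(s)\|_{L^4(\GI)}\|S(t-s)\phi\|_{L^{4/3}(\GI)}ds\le C\|g\|_{L^\infty L^4(\GI)}\|\phi\|_1.$$
Finally, let $v_0,g\ge0$. For square integrable data, testing with $-\min\{V^-/\eta,1\}$ and letting $\eta\to0$ gives $\int_X\theta V^-(t)\,dx\le\iint_{\{V<0\}}\theta f^-$. For integrable data we approximate and pass to a subsequence converging a.e. The inequality persists with $\{V\le0\}$ in place of $\{V<0\}$, which proves the last claim.
\end{proof}

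\begin{definition}\label{def}
A solution of \eqref{micro} or \eqref{macro} is a triple $(\bu,\bv,b_s)$ with $\bu\in L^\infty(0,T;\cW)$, $0\le\bv\in L^1(0,T;W^{1,4/3}(X))^5$, $b\in L^\infty(X_T)$ and $0\le b_s\in W^{1,1}(0,T;L^1(Z))$, such that $\bF$ and $\bJ$ are integrable, the equations for $\bu$ and $b_s$ hold for a.a.~$t$, $b_s(0)=b_{s,0}$, and $\bv=\cS(\bv_0,\langle\bF\rangle_*,\bJ)$.
\end{definition}

\begin{lemma}\label{lem:apriori}
There are $M>0$ and $m\in(2,3]$, independent of $\ve$, such that every solution satisfies $p_E,p_e,b\le M$ and, with $q=3m/2>3$,
\begin{equation}\label{apriori}
\|\bu\|_{L^\infty W^{1,m}}+\|\bA\|_{L^\infty L^m}+\|b_s\|_{L^\infty L^m}+\|R_s\|_{L^\infty L^{m/2}}+\|\bv\|_{L^\infty L^q}+\|\nabla b\|_{L^\infty L^2}\le C.
\end{equation}
If $Q_b$ is bounded, then $\bv$ and $b_s$ are uniformly bounded. These bounds do not use Assumption~\ref{ass}.7, and they depend on $R_d,J_e,J_E$ only through $\beta$.
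\end{lemma}
\begin{proof}
We have $p_e\le\cS(p_{e,0},0,\beta)\le C$ by \eqref{S3}. Hence $J_E\le C$, $p_E\le C$ and $R_e\le C$. By \eqref{E1}, $\|R_b\|_2\le C\|b\|_\infty$. Integrating $\partial_t(e^{-\lambda t}b_s)+e^{-\lambda t}R_s\le e^{-\lambda t}R_b$ gives
$$\|R_s\|_{\lambda,L^1}\le C+C\|b\|_{\lambda,L^\infty}.$$
Dropping the negative reaction terms, we obtain
\begin{equation}\label{compare}
p_d\le\cS(p_{d,0},R_e+2\langle R_s\rangle_*,0),\quad c\le\cS(c_0,\langle R_s\rangle_*,J_c(\bu)),\quad b\le\cS(b_0,\beta(1+p_d),0).
\end{equation}
Apply \eqref{S2} from $L^1$ to $L^2$ for $p_d$, and from $L^2$ to $L^\infty$ for $b$. This gives $\|b\|_{\lambda,L^\infty}\le C+C\lambda^{-\varsigma}\|b\|_{\lambda,L^\infty}$, so a large $\lambda$ yields $\int_0^T\|b\|_\infty dt\le C$.

Since $b_s(t)\le b_{s,0}+\int_0^tR_b\,ds$, it follows that $b_s$ is bounded in $L^\infty L^2$, and hence $R_s$ in $L^\infty L^1$. By \eqref{compare} and \eqref{S3}, $p_d$ is bounded in $L^\infty L^2$, and then $b$ in $L^\infty(X_T)$. This determines $M$.

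Now \eqref{E2} bounds $\bA$, and therefore $b_s$, in $L^\infty L^m$, and $R_s$ in $L^\infty L^{m/2}$. We have $2/m-1/q=4/(3m)<2/3$, and $J_c(\bu)$ is bounded in $L^\infty L^4(\GI)$. So \eqref{compare} and \eqref{S3} bound $p_d$ and $c$ in $L^\infty L^q$. As $b_0\in H^1$ and $F_b$ is bounded in $L^2$, the standard estimate obtained by testing with $\partial_tb$ bounds $\partial_tb$ in $L^2(X_T)$ and $\nabla b$ in $L^\infty L^2$. If $Q_b$ is bounded, then so is $b_s$. In that case $R_s$ is bounded in $L^\infty L^2$, and \eqref{S3} bounds $p_d$ and $c$ uniformly.
\end{proof}

Thus $p_E,p_e,b$ are always weak solutions in $L^2(0,T;H^1(X))$. In case~(a) so are $p_d$ and $c$, and Definition~\ref{def} gives the solutions considered in~\cite{P26}. In case~(a) we may also cut off the arguments $p_d$ and $c$ of $R_d,J_e,J_E$ at the uniform bound of Lemma~\ref{lem:apriori}, without changing the set of solutions. The new functions satisfy~(b), after enlarging $\beta$. \emph{We therefore assume {\rm(b)} in all remaining proofs.}

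Since $3<q\le9/2$, we can fix $p\in(2,3)$ such that $1/r:=1/p+1/q\in(1/2,2/3)$. This is where $m>2$ is needed. Set
$$\|\bv\|_{\cV}=\|\bv\|_{W^{1,4/3}(X)}+\|\bv\|_p+\|v_b\|_\infty.$$

\begin{lemma}\label{lem:stab}
Let $(\bu,\bv,b_s,\bA)$ and $(\bar\bu,\bar\bv,\bar b_s,\bar\bA)$ have non-negative densities, with the components $p_E,p_e,b$ at most $M$. Suppose that $b_s$ and $\bar b_s$ solve the ordinary differential equation with coefficients $(b,\bA)$ and $(\bar b,\bar\bA)$. Denote differences by $\Delta$ and put $H=|\Delta\bA|+(1+|\bar\bA|)|\Delta b|$. Then, pointwise,
\begin{gather}
|\Delta R_b|+|\Delta Q_s|\le CH,\qquad|\Delta R_e|+|\Delta R_d|\le C(1+\bar p_d+\bar c)|\Delta\bv|,\label{pt1}\\
\partial_t|\Delta b_s|+|\Delta R_s|\le C(1+\bar b_s)H.\label{pt2}
\end{gather}
If, in addition, $\Delta b_s(0)=0$ and $\|\bar b_s\|_{L^\infty L^2}+\|\bar\bv\|_{L^\infty L^q}\le C$, then
\begin{equation}\label{stab}
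\lambda^\varsigma\|\cS(0,\langle\Delta\bF\rangle_*,\Delta\bJ)\|_{\lambda,\cV}+\sup_te^{-\lambda t}\|\Delta b_s\|_1+\|\Delta\bF\|_{\lambda,L^1}+\|\Delta\bJ\|_{\lambda,L^1(\GI)}\le C I_\lambda,
\end{equation}
where $I_\lambda=\|H\|_{\lambda,L^2}+\|\Delta\bv\|_{\lambda,L^p}+\big\||\Delta\bv|+|\Delta\bu|\big\|_{\lambda,L^1(\GI)}$ and $C$ is independent of $\lambda$.
\end{lemma}
\begin{proof}
The bounds for $R_b$, $Q_s$ and $R_e$ follow directly from Assumption~\ref{ass}. For $R_d$ we use~(b) if $|\Delta\bv|\le1$, and $|\Delta R_d|\le\beta(2+2\bar p_d+|\Delta p_d|)$ otherwise. Next,
\begin{equation}\label{ode}
\begin{gathered}
\Delta R_s=Q_s(b,\bA)\Delta r_s+r_s(\bar b_s)\Delta Q_s,\\
\partial_t\Delta b_s+d_s\Delta b_s+Q_s(b,\bA)\Delta r_s=\Delta R_b-r_s(\bar b_s)\Delta Q_s.
\end{gathered}
\end{equation}
Multiply the second identity by the sign of $\Delta b_s$. As $r_s$ is monotone, $\partial_t|\Delta b_s|+Q_s|\Delta r_s|\le C(1+\bar b_s)H$. With the first identity this gives \eqref{pt2}.

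Integrating \eqref{pt2} with the weight $e^{-\lambda t}$ bounds $e^{-\lambda t}\|\Delta b_s\|_1$ and $\|\Delta R_s\|_{\lambda,L^1}$ by $C\|H\|_{\lambda,L^2}$. By \eqref{pt1} and H\"older's inequality, all other reaction terms have differences bounded by $CI_\lambda$ in $\|\cdot\|_{\lambda,L^r}$. By~(b), $|\Delta\bJ|\le C(|\Delta\bv|+|\Delta\bu|)$. Now \eqref{S1} controls the first two parts of the norm of $\cV$. The component $F_b$ does not contain $R_s$, and $J_b=0$. So \eqref{S2}, with $p_1=r>3/2$ and $p_2=\infty$, controls the third part.
\end{proof}

\begin{theorem}\label{th:wp}
Under Assumption~\ref{ass}, for every $T>0$, each of the problems \eqref{micro} and \eqref{macro} has exactly one solution.
\end{theorem}
\begin{proof}
Given $\bv$ with $\|\bv\|_{\lambda,\cV}<\infty$, replace its components by their positive parts and cut off $p_E,p_e,b$ at $M$. With these values solve the equations of elasticity and then the ordinary differential equation. The latter has an integrable Lipschitz constant at almost every point of $Z$, and so a unique solution, which is non-negative. Define $\mathcal K(\bv)=\cS(\bv_0,\langle\bF\rangle_*,\bJ)$, with $\bF$ and $\bJ$ evaluated at the truncated values.

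By \eqref{E2}, $b_s$ is bounded in $L^\infty L^m$ and $R_s$ in $L^\infty L^{m/2}$, independently of $\bv$. As in \eqref{compare}, the positive parts of the components $d$ and $c$ of $\mathcal K(\bv)$ are bounded in $L^\infty L^q$ by a constant $K$ independent of $\bv$. So $\mathcal K$ takes values in the closed set
$$\{\bv:\ \|\bv\|_{\lambda,\cV}<\infty,\ \|p_d^+\|_{L^\infty L^q}\le K,\ \|c^+\|_{L^\infty L^q}\le K\}.$$
Apply Lemma~\ref{lem:stab} to the truncations of two elements $\bv,\bar\bv$ of this set. By \eqref{sob}, \eqref{E1} and \eqref{E3}, $I_\lambda\le C\|\bv-\bar\bv\|_{\lambda,\cV}$. Hence $\mathcal K$ is a contraction there for large $\lambda$, and it has exactly one fixed point.

The truncated reaction terms satisfy $F_\alpha\ge0$ where $v_\alpha\le0$, so the fixed point is non-negative by Lemma~\ref{lem:lin}. The proof of $p_E,p_e,b\le M$ in Lemma~\ref{lem:apriori} uses only signs and upper bounds that the truncation preserves. The truncation is therefore inactive, and the fixed point is a solution. Conversely, by Lemma~\ref{lem:apriori} every solution is a fixed point.
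\end{proof}

\section{Derivation of error estimates for the macroscopic problem \eqref{macro}}\label{sec:err}
From now on $(\bu^\ve,\bv^\ve,b_s^\ve)$ and $(\bu,\bv,b_s)$ are the solutions of \eqref{micro} and \eqref{macro}, and $\cS^\ve$ and $\cS$ are the two linear solution operators. We take $m$ so close to $2$ that Meyers' estimate also holds for the matrices $D_\alpha\cD$, and put $\sigma=1/2-1/m$.

By a \emph{two-scale function} we mean a function $f(t,x,z)$ that is measurable in $(t,x)$, continuous in $z\in\bbT\setminus\partial B$, and independent of $z$ for $x\in\Omega_{ML}$. Examples are $\bbW\be(\bu)$ and $b_s$. Let $\Delta_kf=f(t,x+k,z)-f(t,x,z)$ and
$$
[f]_\ve=f(t,x,z^\ve(x)),\qquad|f|_\infty=\sup_z|f|,\qquad\fm_j(f)=\sup_{|k|\le\ve}\big\||\Delta_k(\chi_Wf)|_\infty\big\|_{L^j((0,T)\times\R^3)}.
$$
Since $\partial\Omega_W$ is Lipschitz,
\begin{equation}\label{layer}
\|\phi\|_{L^j(\Lambda_\delta)}\le C\delta^{1/j}\|\phi\|_{W^{1,j}(\Omega_W)},\qquad j=1,2.
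\end{equation}
Let $\eta_\delta$ be a cut-off function that equals $1$ on $\Omega_W\setminus\Lambda_{4\delta}$, vanishes outside $\Omega_W\setminus\Lambda_{3\delta}$, and satisfies $|\nabla\eta_\delta|\le1/\delta$.

\begin{lemma}\label{lem:osc}
For $\phi\in W^{1,1}(\Omega)$ and every two-scale function $f$,
\begin{align}
|\langle\chi_M^\ve-\theta,\phi\rangle_\Omega|&\le C\ve\|\phi\|_{W^{1,1}(\Omega)},\label{osc1}\\
\big\|\chi_M^\ve[f]_\ve-\theta\langle f\rangle_*\big\|_{L^2(0,T;H^1(\Omega)')}&\le C\ve^{1/2}\big\||f|_\infty\big\|_{L^2(\Omega_T)}+C\fm_2(f).\label{osc2}
\end{align}
\end{lemma}
\begin{proof}
The cells $(\Psi^\ve)^{-1}(\ve(Y+\xi))$ that meet $\Omega$ have volume $\ve^3$ and diameter at most $C\ve$. On each of them $z^\ve$ is uniformly distributed in $\bbT$. Let $\Phi(x,z)$ vanish for $x\notin\Omega_W$. Integrating $\Phi(x,z^\ve(x))-\Phi(x',z^\ve(x))$ over $x$ and $x'$ in the same cell, and summing over the cells, gives
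$$
\Big|\int[\Phi]_\ve\,dx-\iint\Phi\,dz\,dx\Big|\le\ve^{-3}\int_{|k|\le C\ve}\int_{\R^3}|\Delta_k\Phi|_\infty\,dx\,dk.
$$
For \eqref{osc1} take $\Phi=\chi_W\chi_{\bbT^*}\phi$ and use $\|\chi_W\phi\|_{BV(\R^3)}\le C\|\phi\|_{W^{1,1}(\Omega)}$. For \eqref{osc2} extend $\phi\in H^1(\Omega)$ to $\R^3$ and take $\Phi=\chi_W\chi_{\bbT^*}f\phi$, so that
$$|\Delta_k\Phi|_\infty\le|\Delta_k(\chi_Wf)|_\infty|\phi(\cdot+k)|+\chi_W|f|_\infty|\Delta_k\phi|.$$
We then use the Cauchy--Schwarz inequality in $x$ and Minkowski's inequality in $t$, splitting $k$ into a bounded number of steps of length at most $\ve$. By \eqref{exact}, the only remaining error is supported in $\Lambda_{3\ve}$, and \eqref{layer} controls it in both cases.
\end{proof}

\begin{lemma}\label{lem:flux}
Fix $t$, and let $G\in H^1(\Omega)$ be a field of symmetric matrices supported in $\Omega_W\setminus\Lambda_{3\ve}$. Put $\bU=\bu+\ve[\omega]_\ve G$ and
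$$\mathcal N=\|\be(\bu)-G\|_{L^2(\Omega_W)}+\ve\big\||\nabla G|+(1+|\nabla b|)|G|\big\|_2.$$
If $\mathcal N<\infty$, then for all $\psi\in H^1(\Omega)^3$,
$$
\|\be(\bU)-[\bbW]_\ve\be(\bu)\|_2\le C\mathcal N,\qquad|\langle\bbE^\ve(x,b)\be(\bU)-\bbE^{\rm hom}(x,b)\be(\bu),\nabla\psi\rangle_\Omega|\le C\mathcal N\|\nabla\psi\|_2.
$$
Similarly, let $V\in H^1(\Omega)$, let $G\in H^1(\Omega)^3$ be supported in the same set, and put $U=V+\ve[\bN]_\ve\cdot G$ and $\mathcal N=\|\nabla V-G\|_{L^2(\Omega_W)}+\ve\|G\|_{H^1}$. Then for all $\phi\in H^1(\Omega)$,
$$
\|\nabla U-[\bbM]_\ve\nabla V\|_2\le C\mathcal N,\qquad|\langle\chi^\ve_M\nabla U-\cD\nabla V,\nabla\phi\rangle_\Omega|\le C\mathcal N\|\nabla\phi\|_2.
$$
\end{lemma}
\begin{proof}
Let $\Theta$ be continuous and regular, and let $g$ be a component of $G$. By \eqref{chain},
\begin{equation}\label{chain2}
\big|\ve\nabla([\Theta]_\ve g)-[\sD\Theta]_\ve g\big|\le C\ve\big(|\nabla g|+(1+|\nabla b|)|g|\big).
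\end{equation}
Applied to $\omega$, this gives the first estimate. Together with \eqref{exact}, it shows that the difference of the two stresses equals $[\mathbb B\bbW-\bbE^{\rm hom}]_\ve G$ up to an error at most $C\mathcal N$ in $L^2(\Omega)$. Each row of this matrix is a sum of terms $[\Sigma]_\ve g$ with $\Sigma$ as in Lemma~\ref{lem:cell}. By antisymmetry, $\sum_{i,j}\int_\Omega\partial_i([\Theta_{ij}]_\ve g)\,\partial_j\phi\,dx=0$ for $\phi\in H^1(\Omega)$. So \eqref{chain2} gives $|\langle[\Sigma]_\ve g,\nabla\phi\rangle_\Omega|\le C\mathcal N\|\nabla\phi\|_2$, which proves the second estimate. The scalar case is identical, except that its correctors do not depend on $b$.
\end{proof}

\begin{lemma}\label{lem:el}
We have $\fm_2(\be(\bu))\le C\ve^{\sigma/2}$ and, for a.a.~$t$,
$$
\|\be(\bu^\ve)-[\bbW]_\ve\be(\bu)\|_{L^2(\Omega)}+\|\bu^\ve-\bu\|_{L^2(\Omega)}+\|\bu^\ve-\bu\|_{L^2(\partial\Omega)}\le C\|(b^\ve-b)\be(\bu)\|_{L^2(\Omega_M^\ve)}+C\ve^{\sigma/2}.
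$$
If $\nabla\bu\in L^\infty(\Omega_T)$, both estimates hold with $\ve^{1/2}$ in place of $\ve^{\sigma/2}$.
\end{lemma}
\begin{proof}
If $\nabla\bu$ is bounded, read $m=\infty$ and $\sigma=1/2$ in this proof. Let $\ve\le\delta\le1$, $|k|\le\delta$ and $\psi=\eta_\delta^2\Delta_k\bu$. The function $\Delta_{-k}\psi$ belongs to $\cW$ and vanishes on $\partial\Omega$, so $\langle\Delta_k(\bbE^{\rm hom}\be(\bu)),\be(\psi)\rangle_\Omega=0$. By \eqref{coerc},
$$\|\eta_\delta\Delta_k\be(\bu)\|_2\le C\|\eta_\delta(\Delta_k\bbE^{\rm hom})\be(\bu)\|_2+C\|\nabla\bu\|_{L^2(\Lambda_{5\delta})}.$$
By Lemma~\ref{lem:cell} and \eqref{apriori}, the function $\eta_\delta\Delta_k\bbE^{\rm hom}$ is bounded and has $L^2$-norm at most $C\delta$. Its $L^{1/\sigma}$-norm is therefore at most $C\delta^{2\sigma}$. Since $\|\nabla\bu\|_m\le C$ and $|\Lambda_{5\delta}|\le C\delta$, H\"older's inequality gives
\begin{equation}\label{mod}
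\|\eta_\delta\Delta_k\be(\bu)\|_2+\|\nabla\bu\|_{L^2(\Lambda_{5\delta})}\le C\delta^\sigma.
\end{equation}
The choice $\delta=\ve$ bounds $\fm_2(\be(\bu))$.

In Lemma~\ref{lem:flux} take $G=\eta_\delta\,(\rho_\delta*\be(\bu))$, where $\rho_\delta$ is a standard mollifier of radius $\delta$. Estimate \eqref{mod} gives $\|\be(\bu)-G\|_{L^2(\Omega_W)}+\delta\|\nabla G\|_2\le C\delta^\sigma$, and $\|G\|_\infty\le C\delta^{-3/m}$. Hence $\mathcal N\le C(\delta^\sigma+\ve\delta^{-3/m})$. We take $\delta=\ve^{1/2}$ if $m<\infty$, which gives $\mathcal N\le C\ve^{\sigma/2}$. If $m=\infty$ we take $\delta=\ve$, which gives $\mathcal N\le C\ve^{1/2}$.

The two problems have the same load. So for $\psi\in\cW$, Lemma~\ref{lem:flux} yields
\begin{align*}
\langle\bbE^\ve(x,b^\ve)\be(\bu^\ve-\bU),\be(\psi)\rangle_\Omega&=\langle\bbE^{\rm hom}(x,b)\be(\bu)-\bbE^\ve(x,b^\ve)\be(\bU),\be(\psi)\rangle_\Omega\\
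&\le C\big(\mathcal N+\|(b^\ve-b)\be(\bu)\|_{L^2(\Omega^\ve_M)}\big)\|\nabla\psi\|_2.
\end{align*}
The function $\bU-\bu$ has compact support and $L^2$-norm at most $C\ve$. Thus $\bu^\ve-\bU$ differs from an element $\psi$ of $\cW$ by a constant of size at most $C\ve$. This choice of $\psi$ and Korn's inequality complete the proof.
\end{proof}

For functions $V^\ve$ on $\Omega^\ve_{M,T}$ and $V$ on $\Omega_T$ we write
$$d_j(V^\ve,V)=\|V^\ve-V\|_{L^j(\Omega_{M,T}^\ve)}+\|V^\ve-V\|_{L^j(\GIT)}+\|\nabla V^\ve-[\bbM]_\ve\nabla V\|_{L^j(\Omega_{M,T}^\ve)}.$$

\begin{lemma}\label{lem:heat}
Let $f$ be a two-scale function and let $L=\|v_0\|_{H^1(\Omega)}+\||f|_\infty\|_{L^2(\Omega_T)}+\|g\|_{L^2(\GIT)}$ be finite. Let $V^\ve=\cS^\ve(v_0,[f]_\ve,g)$ and $V=\cS(v_0,\langle f\rangle_*,g)$, continued to $t>T$ with $f=g=0$. Then
$$d_2(V^\ve,V)\le C\big(\ve^{1/2}L+\fm_2(f)+\|e^{-t}\nabla V\|_{L^2(\R_+\times\Lambda_{4\ve})}\big),$$
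and the last norm is at most $C\ve^{\sigma/2}L$.
\end{lemma}
\begin{proof}
A hat denotes the Laplace transform in time at $\zeta=1+i\tau$. Put $f_\ve=\chi_M^\ve[f]_\ve$, $f_0=\theta\langle f\rangle_*$, $\|\phi\|_\zeta^2=|\zeta|\|\phi\|_2^2+\|\nabla\phi\|_2^2$, and
$$l(\tau)=\|\hat f_\ve\|_2+\|\hat f_0\|_2+\|\hat g\|_{L^2(\GI)}+|\zeta|^{-3/4}\|v_0\|_{H^1}.$$
By Plancherel's theorem, $\|l\|_{L^2(\R)}\le CL$. Let $\mathfrak a$ and $\mathfrak a^\ve$ be the bilinear forms of the two problems, including the term with $\gamma_\alpha$. The function $W=\zeta\hat V-v_0$ satisfies
\begin{align}
\langle\theta W,\phi\rangle_\Omega+\mathfrak a(\hat V,\phi)&=\langle\hat f_0,\phi\rangle_\Omega+\langle\hat g,\phi\rangle_{\GI},\label{res1}\\
\zeta\langle\theta W,\phi\rangle_\Omega+\mathfrak a(W,\phi)&=\zeta\langle\hat f_0,\phi\rangle_\Omega+\zeta\langle\hat g,\phi\rangle_{\GI}-\mathfrak a(v_0,\phi).\label{res2}
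\end{align}
For $\phi=\overline W$ the left-hand side of \eqref{res2} has modulus at least $C^{-1}\|W\|_\zeta^2$, because ${\rm Re}\,\zeta>0$. By \eqref{sob}, $\|\phi\|_{L^2(\GI)}\le C|\zeta|^{-1/4}\|\phi\|_\zeta$. The same argument applies in $\Omega_M^\ve$, and so
\begin{equation}\label{res3}
\|W\|_\zeta\le C|\zeta|^{3/4}l,\qquad\|W\|_2\le C|\zeta|^{1/4}l,\qquad\|\hat V\|_{H^1(\Omega)}+\|\hat V^\ve\|_{H^1(\Omega_M^\ve)}\le C|\zeta|^{-1/4}l.
\end{equation}
For $|\zeta|\ge\ve^{-2}$, the transforms of the three errors in $d_2$ are therefore at most $C\ve^{1/2}l$ in $L^2$.

Now let $|\zeta|\le\ve^{-2}$, so that $\ve|\zeta|^{1/4}\le\ve^{1/2}$. Take $G=\eta_\ve\nabla\hat V$ and $U=\hat V+\ve[\bN]_\ve\cdot G$ in Lemma~\ref{lem:flux}. Since $\cD$ is Lipschitz in $\Omega_W$, the interior $H^2$-estimate for \eqref{res1} reads
$$\|\eta_\ve\nabla^2\hat V\|_2\le C\big(\ve^{-1}\|\nabla\hat V\|_{L^2(\Lambda_{4\ve})}+\|\nabla\hat V\|_2+\|\hat f_0\|_2+\|W\|_2\big).$$
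Hence $\mathcal N\le C(\|\nabla\hat V\|_{L^2(\Lambda_{4\ve})}+\ve^{1/2}l)$. Subtracting \eqref{res1} from the transformed microscopic equation gives, for $\phi\in H^1(\Omega)$,
\begin{align*}
\zeta\langle\hat V^\ve-U,\phi\rangle_{\Omega_M^\ve}+\mathfrak a^\ve(\hat V^\ve-U,\phi)={}&\langle\hat f_\ve-\hat f_0,\phi\rangle_\Omega+\langle\theta-\chi_M^\ve,W\phi\rangle_\Omega\\
&-\ve\zeta\langle[\bN]_\ve\cdot G,\phi\rangle_{\Omega_M^\ve}+D_\alpha\langle\cD\nabla\hat V-\chi_M^\ve\nabla U,\nabla\phi\rangle_\Omega.
\end{align*}
By \eqref{osc1}, the second term on the right is at most $C\ve|\zeta|^{-1/2}\|W\|_\zeta\|\phi\|_\zeta$. The third is at most $C\ve|\zeta|^{1/2}\|\nabla\hat V\|_2\|\phi\|_\zeta$. By \eqref{res3}, both are at most $C\ve^{1/2}l\|\phi\|_\zeta$. Lemma~\ref{lem:flux} bounds the fourth term. Taking for $\phi$ an extension of the complex conjugate of $\hat V^\ve-U$, we obtain
$$\|\hat V^\ve-U\|_{H^1(\Omega_M^\ve)}\le C\big(\|\hat f_\ve-\hat f_0\|_{H^1(\Omega)'}+\ve^{1/2}l+\|\nabla\hat V\|_{L^2(\Lambda_{4\ve})}\big).$$
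The first claim follows from Lemma~\ref{lem:flux}, Plancherel's theorem and \eqref{osc2}.

Meyers' estimate for \eqref{res1}, with \eqref{res3}, gives $\|\nabla\hat V\|_m\le C|\zeta|^{1/4}l$ for all $\tau$. So $\|\nabla\hat V\|_{L^2(\Lambda_{4\ve})}$ is bounded both by $C\ve^\sigma|\zeta|^{1/4}l$ and by $C|\zeta|^{-1/4}l$. The geometric mean of these bounds is $C\ve^{\sigma/2}l$, which proves the second claim.
\end{proof}

We now turn to the coupled problem. Define the error
\begin{align*}
\mathcal E_\ve(T)={}&\|\bu^\ve-\bu\|_{L^2(\Omega_T)}+\|\be(\bu^\ve)-[\bbW]_\ve\be(\bu)\|_{L^2(\Omega_T)}+\|\bv^\ve-\bv\|_{L^2(\Omega^\ve_{M,T})}\\
&+\|b_s^\ve-[b_s]_\ve\|_{L^\infty(0,T;L^2(\Omega_M^\ve))}+\sum_\alpha\|\nabla v_\alpha^\ve-[\bbM]_\ve\nabla v_\alpha\|_{L^{j_\alpha}(\Omega^\ve_{M,T})},
\end{align*}
where $j_\alpha=2$, except that $j_d=j_c=1$ if $Q_b$ is unbounded. Let
$$\varrho(\ve)=\ve+\sup_{|k|\le\ve}\|\Delta_k(\chi_Wb_{s,0})\|_{L^1(\R^3)}.$$

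\begin{theorem}\label{th:rate}
Under Assumption~\ref{ass} there are $C$ and $\kappa>0$, independent of $\ve$, such that
$$\mathcal E_\ve(T)\le C\varrho(\ve)^\kappa.$$
In particular $\mathcal E_\ve(T)\to0$ as $\ve\to0$, and $\mathcal E_\ve(T)\le C\ve^\kappa$ if $b_{s,0}\in BV(\Omega_W)$.
\end{theorem}
\begin{proof}
Call a quantity \emph{small} if it is at most $C\varrho(\ve)^\kappa$ for some $C,\kappa>0$ independent of $\ve$. By interpolation, a function that is small in $L^1$ and bounded in $L^{j}$ is small in $L^{i}$ for $1\le i<j$.

Write $\bA=\bbW\be(\bu)$, $\bF=\bF(\bv,b_s,\bA)$ and $\bJ=\bJ(\bv,\bu)$. We have $|\bA|_\infty\le C|\be(\bu)|$ and $|b_s(t)|_\infty\le C+C\int_0^t|\be(\bu)|\,ds$. So both functions lie in $L^\infty L^m$, and $|\bF|_\infty\in L^\infty L^{m/2}$.

\emph{Step 1: $\fm_1(\bF)$ is small.} Let $|k|\le\ve$. The points $x\notin\Omega_W\setminus\Lambda_{2\ve}$ involve only values of $\bF$ in $\Lambda_{3\ve}$, and contribute at most $C\ve^{1-2/m}$. On $\Omega_W\setminus\Lambda_{2\ve}$ we apply the pointwise part of Lemma~\ref{lem:stab} to the values at $(x+k,z)$ and $(x,z)$. By Lemma~\ref{lem:cell}, \eqref{pt2}, \eqref{pt1} and \eqref{ode},
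\begin{equation}\label{shift}
\begin{aligned}
|H|_\infty&\le C|\Delta_k\be(\bu)|+C(1+|\be(\bu)|)(\ve+|\Delta_kb|),\\
|\Delta_kb_s(t)|_\infty&\le|\Delta_kb_{s,0}|+C\int_0^t(1+|b_s|_\infty)|H|_\infty\,ds,\\
|\Delta_k\bF|_\infty&\le C\big[(1+|b_s|_\infty)|H|_\infty+(1+|\be(\bu)(\cdot+k)|)|\Delta_kb_s|_\infty+(1+p_d+c)|\Delta_k\bv|\big].
\end{aligned}
\end{equation}
Since $\nabla\bv\in L^1(\Omega_T)$, the difference $\Delta_k\bv$ is $O(\ve)$ in $L^1$. Hence it is small in $L^2$, and $\Delta_kb$ is small in $L^{1/\sigma}$. With Lemma~\ref{lem:el}, the first line shows that $|H|_\infty$ is small in $L^2$. The second shows that $|\Delta_kb_s|_\infty$ is small in $L^1$, hence in $L^2$. The third line then proves the claim.

\emph{Step 2: the linear problem.} Let $\bV^\ve=\cS^\ve(\bv_0,[\bF]_\ve,\bJ)$. For $K>0$ let $\bF^K$ be the componentwise truncation of $\bF$ to $[-K,K]$. Then $\||\bF-\bF^K|_\infty\|_{L^1(\Omega_T)}\le CK^{1-m/2}$ and $\fm_2(\bF^K)^2\le CK\fm_1(\bF)$. Apply \eqref{S1} to the source $\bF-\bF^K$ in both problems, and Lemma~\ref{lem:heat} to the data $(\bv_0,\bF^K,\bJ)$. This gives
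$$d_1(\bV^\ve,\bv)\le C\big[K^{1-m/2}+(1+K)\ve^{\sigma/2}+(K\fm_1(\bF))^{1/2}\big].$$
With $K=\varrho(\ve)^{-\kappa'}$ and $\kappa'>0$ sufficiently close to zero, $d_1(\bV^\ve,\bv)$ is small. By \eqref{S3}, $\bV^\ve$ is bounded in $L^\infty L^q$ and $V_b^\ve$ is uniformly bounded. So $\bV^\ve-\bv$ is small in $L^p(\Omega^\ve_{M,T})$, and $(1+|\be(\bu)|)(V_b^\ve-b)$ is small in $L^2(\Omega^\ve_{M,T})$.

\emph{Step 3: the nonlinear problem.} Apply Lemma~\ref{lem:stab} in $\Omega_M^\ve$ to $(\bu^\ve,\bv^\ve,b_s^\ve,\be(\bu^\ve))$ and $(\bu,\bv,[b_s]_\ve,[\bA]_\ve)$. This is allowed, because $[b_s]_\ve$ solves the ordinary differential equation with coefficients $(b,[\bA]_\ve)$ and initial value $b_{s,0}$. The function $\by=\bv^\ve-\bV^\ve$ equals $\cS^\ve(0,\Delta\bF,\Delta\bJ)$. By Lemma~\ref{lem:el},
$$\|H\|_2+\|\Delta\bu\|_{L^2(\GI)}\le C\|y_b\|_\infty+C\|(1+|\be(\bu)|)(V_b^\ve-b)\|_2+C\ve^{\sigma/2}.$$
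Since $\Delta\bv=\by+(\bV^\ve-\bv)$, Step~2 and \eqref{stab} yield
$$I_\lambda\le C\|\by\|_{\lambda,\cV}+C\varrho(\ve)^\kappa\le C\lambda^{-\varsigma}I_\lambda+C\varrho(\ve)^\kappa.$$
We fix a large $\lambda$, independent of $\ve$. Then $I_\lambda$ is small, and so is every term in \eqref{stab}. By Lemma~\ref{lem:el}, the first three errors in $\mathcal E_\ve(T)$ are small in $L^1(0,T;L^2)$. They are bounded in $L^\infty L^2$, hence small in $L^2$. The difference $b_s^\ve-[b_s]_\ve$ is small in $L^\infty L^1$ and bounded in $L^\infty L^m$, hence small in $L^\infty L^2$. The gradient errors are small in $L^1$, by the bounds on $\by$ and $d_1(\bV^\ve,\bv)$.

\emph{Step 4: gradients in $L^2$.} Let $j_\alpha=2$. Then $|F_\alpha|_\infty$ and the corresponding microscopic reaction term are bounded in $L^\infty L^m$. So $\fm_2(F_\alpha)$ is small by Step~1, and $d_2(V_\alpha^\ve,v_\alpha)$ is small by Lemma~\ref{lem:heat}. By Step~3, $\Delta F_\alpha$ and $\Delta J_\alpha$ are small in $L^1$. They are bounded in $L^m$ and $L^4$ respectively, hence small in $L^2$. The energy estimate for $y_\alpha$ shows that $\nabla y_\alpha$ is small in $L^2$.
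\end{proof}

For regular macroscopic solutions the losses caused by interpolation can be avoided.

\begin{theorem}\label{th:sharp}
Let Assumption~\ref{ass} hold, and suppose that
\begin{equation}\label{reg}
\nabla\bu\in L^\infty(\Omega_T),\qquad\|\nabla\bv\|_{L^2((0,T)\times\Lambda_\delta)}\le C\delta^{1/2}\quad\text{for all }\delta>0.
\end{equation}
Then for every $T'<T$, with $j_\alpha=2$ for all $\alpha$,
\begin{equation}\label{half}
\mathcal E_\ve(T')\le C\varrho(\ve)^{1/2}.
\end{equation}
For the smooth data described in the Appendix, \eqref{reg} holds and one may take $T'=T$. If also $b_{s,0}\in BV(\Omega_W)$, the error is thus at most $C\ve^{1/2}$. The exponent $1/2$ cannot be increased, even for smooth data.
\end{theorem}
\begin{proof}
We keep the notation of the previous proof and write $\varrho=\varrho(\ve)$. Now $\bA$ and $b_s$ are bounded. By \eqref{compare} so is $\bv$, and hence $\bF$. A bounded function satisfies $\fm_2^2\le C\fm_1$, so $\fm_2(\bv)+\fm_2(b_{s,0})\le C\varrho^{1/2}$. Lemma~\ref{lem:el} and \eqref{shift} then give $\fm_2(\bF)\le C\varrho^{1/2}$.

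Let $\varphi(t)$ be smooth, with $\varphi=1$ on $[0,T']$ and $\varphi(T)=0$. Apply Lemma~\ref{lem:heat} to the data $(\bv_0,\varphi\bF+\varphi'\bv,\varphi\bJ)$. The macroscopic solution is $\varphi\bv$, continued by zero, and the microscopic one equals $\bV^\ve$ on $(0,T')$. By \eqref{reg}, $d_2(\bV^\ve,\bv)\le C\varrho^{1/2}$ on $(0,T')$.

For the two states compared in Step~3, Lemma~\ref{lem:el} now gives
$$\|H\|_2+\|\Delta\bu\|_{L^2(\GI)}\le C\big(\|\Delta b\|_2+\ve^{1/2}\big).$$
Multiply the second identity in \eqref{ode} by $\Delta b_s$ and use $|\Delta r_s|^2\le C\,\Delta r_s\,\Delta b_s$. With $Q_s^\ve=Q_s(b^\ve,\be(\bu^\ve))$, Gr\"onwall's inequality yields
\begin{equation}\label{diss}
\|\Delta b_s(t)\|_2^2+\int_0^t\|(Q_s^\ve)^{1/2}\Delta r_s\|_2^2\,ds\le C\int_0^t\|H\|_2^2\,ds.
\end{equation}
Since $\|(Q_s^\ve)^{1/2}\|_4\le C$, it follows from \eqref{ode} and \eqref{pt1} that
$$\int_0^t\|\Delta\bF\|_{4/3}^2\,ds\le C\int_0^t\big(\|H\|_2^2+\|\Delta\bv\|_2^2\big)ds.$$
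By \eqref{sob}, $L^{4/3}$ embeds uniformly into $H^1(\Omega_M^\ve)'$. So $\by$ is a solution of finite energy, and for $t\le T'$,
$$\|\by(t)\|_2^2+\int_0^t\|\nabla\by\|_2^2\,ds\le C\int_0^t\big(\|\Delta\bF\|^2_{4/3}+\|\Delta\bJ\|^2_{L^2(\GI)}\big)ds\le C\varrho+C\int_0^t\big(\|\by\|_2^2+\|\by\|^2_{L^2(\GI)}\big)ds.$$
The trace inequality in \eqref{sob} and Gr\"onwall's inequality bound the left-hand side by $C\varrho$. Together with Lemma~\ref{lem:el} and \eqref{diss}, this proves \eqref{half}.

For optimality, take a smooth domain $\Omega=\Omega_W$ with $(0,1)^3\subset\Omega\subset\{x_1>0\}$. Let $\gamma=0$ and $\GI=\emptyset$, and take zero initial data, so that all densities vanish. Let $\bbE_0=\bbE_{M_w}(0)$, $\bbE_F=2\bbE_0$, $\bA_0=e_2\otimes e_2$ and ${\bf f}=(\bbE^{\rm hom}\bA_0)\nu$. Then $\be(\bu)=\bA_0$. The corrector $\omega_0=\omega\bA_0$ is not zero, since otherwise \eqref{cell} would force $(\bbE_0\bA_0)e_2=0$, contrary to coercivity. Hence
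$$c_*:=\langle\bbE_0\bbW\bA_0,\sD\omega_0\rangle_\bbT=\langle\bbE_0\,{\rm sym}\,\sD\omega_0,\sD\omega_0\rangle_\bbT>0.$$
Choose $\varphi_1\in C_0^\infty(0,\frac12)$ and $\varphi_2\in C_0^\infty((0,1)^2)$, both with integral one. Put $\psi=\ve\varphi_1(x_1/\ve)\varphi_2(\hat x)\omega_0(\hat x/\ve)$, where $\hat x=(x_2,x_3)$. Then $\|\nabla\psi\|_2\le C\ve^{1/2}$. The slab $0<x_1<\ve/2$ contains no microfibrils and the load is in equilibrium, so $\langle\bbE_0\be(\bu^\ve),\nabla\psi\rangle_\Omega=0$. On the other hand, $[\bbW]_\ve$ does not depend on $x_1$, so the term with $\partial_1\psi$ integrates to zero and
$$\langle\bbE_0[\bbW]_\ve\bA_0,\nabla\psi\rangle_\Omega=\ve(c_*+o(1)).$$
Therefore $\|\be(\bu^\ve)-[\bbW]_\ve\be(\bu)\|_{L^2(\Omega)}\ge C^{-1}\ve^{1/2}$ for all sufficiently small $\ve$.
\end{proof}

\section{Conclusion}\label{sec:concl}
The macroscopic model of~\cite{P26} approximates the microscopic one with a controlled error. This includes the strain and the density of stretched cross-links on the scale of single microfibrils. For the kinetics proposed in~\cite{P26}, neither this result nor well-posedness requires the stretching rate to saturate. In Lipschitz domains the exponent $\kappa$ depends on the exponent in Meyers' estimate, and we have not optimised it. For smooth data the exponent $1/2$ is optimal for the error $\mathcal E_\ve$, because of a boundary layer in the strain. Whether the displacement and the diffusing densities converge faster in $L^2$ is not decided here.

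\section*{Appendix}
We call the data \emph{smooth} if the following conditions hold in addition to Assumption~\ref{ass}. The boundaries $\partial\Omega$ and $\partial\Omega_W$ are smooth, and each component of $\partial\Omega_W$ is a component of $\partial\Omega$ or lies in $\Omega$. The set $\GI$ is a union of components of $\partial\Omega$. The loads $P$ and ${\bf f}$ are Lipschitz in $(t,x)$, $\mathcal L$ vanishes on rigid motions, and $b_0\in W^{1,4}(\Omega)$. We show that \eqref{reg} holds. Since the loads can be continued as constants beyond $T$, this gives \eqref{half} with $T'=T$.

Let $\mathcal A$ be the non-negative operator with $S(t)=e^{-t\mathcal A}$ in the macroscopic equation for $b$. De Giorgi's estimate for the Neumann problem~\cite{Nittka} gives $\|\phi\|_{C^{0,\vartheta}(\overline\Omega)}\le C\|(1+\mathcal A)\phi\|_2$ for some $\vartheta\in(0,1)$. So $\|S(t)\|_{L^2\to C^{0,\vartheta}}\le Ct^{-1}$, and interpolation with \eqref{ultra} gives $\|S(t)\|_{L^2\to C^{0,\vartheta/2}}\le Ct^{-7/8}$. Hence $\cS(0,\langle F_b\rangle_*,0)$ is bounded in $C^{0,\vartheta/2}(\overline\Omega)$, uniformly in time. For the initial value, \eqref{grad} gives
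$$|\langle\theta(S(t)b_0-b_0),\phi\rangle_\Omega|\le C\|\nabla b_0\|_4\int_0^t\|\nabla S(s)\phi\|_{4/3}\,ds\le Ct^{1/8}\|\phi\|_1.$$
Also $b_0\in C^{0,1/4}(\overline\Omega)$. So the values of $S(t)b_0$ at two points at distance $\delta\le1$ differ by at most $C\min\{t^{-1}\delta^\vartheta,\,t^{1/8}+\delta^{1/4}\}\le C\delta^{\vartheta/9}$.

Thus $\bbE^{\rm hom}(x,b(t,x))$ is H\"older continuous in $\overline\Omega_W$ and in $\overline\Omega_{ML}$, uniformly in $t$. For such coefficients the gradient of a solution is bounded in terms of its $H^1$-norm and a H\"older norm of the traction. This is \cite[Theorem~1.1]{LN} in the interior and across the interface, and the Schauder estimate for the traction problem~\cite{ADN} near $\partial\Omega$. Hence $\nabla\bu\in L^\infty(\Omega_T)$, and so $\bv$ and $\bF$ are bounded.

It follows that $\|\bu(t)-\bu(s)\|_{H^1}\le C(|t-s|+\|b(t)-b(s)\|_2)$. As $\partial_tb\in L^2(\Omega_T)$, we get $\bu\in H^1(0,T;H^1(\Omega))$. Further, $\bv\in L^2(0,T;H^1)\cap H^{1/2}(0,T;L^2)$. The traces of $\bu$ and $\bv$ therefore belong to $L^2(0,T;H^{1/2}(\GI))\cap H^{1/4}(0,T;L^2(\GI))$, and so does their Lipschitz function $g=J_\alpha(\bv,\bu)$. Extension by zero to $\GE$ and to $t\notin(0,T)$ preserves this regularity.

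We use the notation of the proof of Lemma~\ref{lem:heat}, with $V=v_\alpha$ and $\mathcal A$ the corresponding operator. The $H^2$-estimates for Neumann and transmission problems \cite[Theorems~4.18 and~4.20]{McLean}, applied to \eqref{res1}, give
$$\|\hat V\|_{H^2(\Omega_W)}\le C\big(\|\hat f_0\|_2+\|W\|_2+\|\hat g\|_{H^{1/2}(\GI)}+\|\hat V\|_{H^1}\big).$$
By \eqref{res2} and linearity,
$$\|W\|_2\le C\big(\|\hat f_0\|_2+|\zeta|^{1/4}\|\hat g\|_{L^2(\GI)}+\|\mathcal A(\zeta+\mathcal A)^{-1}v_0\|_2\big).$$
All terms on the right are square integrable in $\tau$. For the last one this follows from the spectral theorem, since $v_0\in H^1(\Omega)$ lies in the domain of $\mathcal A^{1/2}$. Thus $\bv\in L^2(0,T;H^2(\Omega_W))^5$, and \eqref{layer} gives the second part of \eqref{reg}.

\end{document}
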